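\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{classical}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mo}{\mathring{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Almost embeddings by logarithmic perturbation]
{Logarithmic perturbations and inversion of a Riemann-Klein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henkin and Michel proved that generic boundary data on a bordered Riemann
surface, smooth or nodal, define an almost embedding into the projective
plane. We give a short proof of this theorem and of their related results on
approximation by canonical embeddings and on the inversion of a theorem of
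Riemann and Klein. The given harmonic functions are perturbed once, by
$\kappa\log|h|^2$ with $h$ in a fixed Riemann-Roch space. No approximation
theorem is used, and on a compact surface the number of added charges depends
only on the genus.
\end{abstract}

\maketitle

\section{Introduction}

The embedding theory of Stein manifolds, due to Bishop~\cite{Bi} and
Narasimhan~\cite{Na}, has a familiar one-dimensional case. Throughout, $M$ is a
compact bordered Riemann surface, and maps and forms on $M$ are called
holomorphic if they are holomorphic in the interior $\Mo$ and smooth up to the
boundary $bM$.

\begin{classical}[Bishop-Narasimhan]
Among holomorphic maps $M\to\C^n$, embeddings are uniformly dense for
$n\geqslant3$, and immersions with finitely many double points are uniformly
dense for $n=2$.
\end{classical}

Holomorphic $(1,0)$-forms $\omega_0,\dots,\omega_n$ without common zero define
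a map $[\omega]=[\omega_0:\dots:\omega_n]$ into $\CP_n$. Henkin and
Michel~\cite{HM} call such maps \emph{canonical} and prove the following
projective counterpart.

\begin{thmA}[Henkin-Michel]
Every holomorphic map $M\to\CP_n$ is a uniform limit of canonical embeddings
when $n\geqslant3$, and of canonical immersions with finitely many double
points when $n=2$.
\end{thmA}

Their motivation is the inverse Dirichlet-to-Neumann problem.
In~\cite{HM07,HM12} they recover a surface from the Cauchy data of three
harmonic functions $U_0,U_1,U_2$, provided that
$[\partial U_0:\partial U_1:\partial U_2]$ is an immersion with finitely many
double points, none on the boundary. The central result of~\cite{HM},
theorem~\ref{T:data} below, is that this hypothesis is generic, also on nodal
curves.

On a compact surface, the harmonic functions are supplied by a classical
existence theorem.

\begin{classical}[Riemann, Klein]
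Let $p\neq q$ be points of a compact connected Riemann surface $Z$. Up to an
additive constant, exactly one real harmonic function $G_{p,q}$ on
$Z\setminus\{p,q\}$ is such that $\partial G_{p,q}$ has simple poles at $p$
and $q$, with residues $1$ and $-1$.
\end{classical}

A multiple of $G_{p,q}$ is a \emph{dipole}, and a finite sum $U$ of dipoles is
a \emph{potential}. The \emph{charges} of $U$ are the residues of $\partial U$,
located at its poles. Their \emph{$L^1$ norm} is the sum of their absolute
values. The inverse problem is to recover $Z$ from potentials observed on a
small open set.

\begin{thmB}[Henkin-Michel]
Let $S$ be a nonempty open subset of a compact connected Riemann surface $Z$,
and let $U$ be a triple of potentials with charges in $S$. There is a triple
$V$ of potentials with charges in $S$ such that $Z\setminus S$ can be
reconstructed from $V|_S$. Both $V-U$ in $C^\infty(Z\setminus S)^3$ and the
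$L^1$ norm of its charges can be made arbitrarily small.
\end{thmB}

The proofs in~\cite{HM} begin with Runge approximation up to the boundary,
obtained by solving $\overline\partial$ and $\partial\overline\partial$
equations. The surface is then embedded in a large projective space and brought
down by successive projections, with separate arguments at zeros and poles. The
compact case requires in addition a quantitative harmonic Runge theorem, based
on Hodge decomposition and Sobolev extension.

We replace these steps by the single substitution
\[
U_\ell\longmapsto U_\ell+\kappa\log|h_\ell|^2 ,
\]
where $h_\ell$ is meromorphic on a compact surface of genus $g$ containing $M$,
with one pole of order at most $2g+3$ outside $M$. The Riemann-Roch theorem and
a dimension count show that almost every choice without zeros on $M$ works. The
added term is already a potential, with charges
$\kappa\operatorname{div}h_\ell$, and $\kappa>0$ is arbitrary. So the compact
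case needs no further analysis. For theorem~B alone there is a still shorter
argument, with one added dipole.

The general position method is not new. The dimension count is
Whitney's~\cite{Wh}, in the parametric form of Abraham~\cite{Ab}, and separating
points and tangents by Riemann-Roch is the usual way to embed a compact surface
\cite[\S17]{Fo}. The closest use of the method on bordered surfaces that we know
is by Alarc\'on and Forstneri\v c~\cite{AF}, who first approximate on a
neighborhood of $M$ and then assemble a submersive family from local ones; see
also~\cite{Fc}. For harmonic functions and solutions of elliptic equations,
Greene and Wu~\cite{GW} and Alberti and Capdeboscq~\cite{AC} combine Runge
approximation with successive projections, as~\cite{HM} does. Our contribution
is the logarithmic family. It is explicit, independent of the data and
submersive everywhere, and it controls the charges.

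Section~2 fixes the definitions and states the results. Sections~3 and~4 treat
the bordered and the compact case. No result of~\cite{HM} is used. Its
auxiliary approximation theorems are not needed and are not reproved. Theorem
numbers from~\cite{HM} refer to the arXiv version.

\section{Statements of theorems}

The surface $M$ may be disconnected, but each component has nonempty smooth
boundary. An \emph{open bordered nodal curve} $X$ is obtained from $\Mo$ by
identifying finitely many points. Let $\pi:M\to\overline X$ be the quotient map
and $N\subset\Mo$ the finite set lying over the nodes. The smooth case is
$N=\varnothing$. We work on $M$ throughout and identify $bX$ with $bM$.

An \emph{admissible family} is a function $N\to\C$ whose sum over each node is
zero. Let $c=(c_0,\dots,c_n):N\to\C^{n+1}$ consist of admissible families, and
put $P=\{x\in N:c(x)\neq0\}$. We write $K_{n,c}$ for the affine space of tuples
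$\omega=(\omega_0,\dots,\omega_n)$ of holomorphic $(1,0)$-forms on
$M\setminus N$ having at most a simple pole, with residue vector $c(x)$, at
each $x\in N$. Differences of such tuples are smooth on $M$, and we give
$K_{n,c}$ the resulting $C^\infty$ topology.

Cover $M$ by finitely many holomorphic charts $z$, each of which either misses
$P$ or meets it only at $z=0$. Put $\rho=1$ in the first case and $\rho=z$ in
the second. The \emph{local lifts} of $\omega$ are the holomorphic maps
\begin{equation}\label{E:lift}
f=\rho\,\omega/dz
\end{equation}
with values in $\C^{n+1}$. If they have no zero, we say that
$[\omega]=[f]:M\to\CP_n$ is \emph{well defined}; this is understood in every
assertion about $[\omega]$ on $M$. Note that $[\omega](x)=[c(x)]$ for $x\in P$.

For a holomorphic immersion $F:M\to\CP_n$, set
\[
D(F)=\{(x,y)\in M\times M:\ x\neq y,\ F(x)=F(y)\}.
\]
We call $F$ an \emph{almost embedding} if $D(F)$ is a finite subset of
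$\Mo\times\Mo$. This agrees with the definition in~\cite{HM}. Indeed, such an
$F$ immerses $\Mo$ properly in $\CP_n\setminus F(bM)$, so its image there is
analytic. It is an isomorphism onto its image off a finite set, and it embeds a
neighborhood of $bM$. Conversely, the definition in~\cite{HM} includes
$D(F)\subset\Mo\times\Mo$, which implies finiteness by lemma~\ref{L:finite}.

Given $u\in C^\infty(bX)^{n+1}$, let $U$ be its harmonic extension with residues
$c$. Thus $U_\ell$ is harmonic on $\Mo\setminus N$, equals $u_\ell$ on $bM$, and
differs from $c_\ell(x)\log|z|^2$ by a bounded function near each $x\in N$,
where $z$ is centered at $x$. It is the ordinary harmonic extension of $u_\ell$
plus a fixed combination of Green functions, and $\partial U\in K_{n,c}$. The
main theorem is \cite[theorem~1]{HM}.

\begin{theorem}[Generic boundary data]\label{T:data}
Let $X$ be an open bordered nodal curve and $c$ any triple of admissible
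families. The $u\in C^\infty(bX)^3$ for which $\partial U_0$ has no zero on $bX$
and $[\partial U]$ is an almost embedding form an open dense set. The same
holds among real valued $u$.
\end{theorem}

To describe the perturbation, regard $M$ as a domain in a compact Riemann
surface $Z$, for instance its double. In each component of $Z$, of genus $g$
say, choose a point $p\notin M$. Let $H$ be the finite-dimensional space of
meromorphic functions on $Z$ which, on each component, have at most a pole of
order $2g+3$ at $p$ and no other pole. The set
\[
\Omega=\{h\in H^{n+1}:\ \text{no $h_\ell$ has a zero on $M$}\}
\]
is an open neighborhood of $\one=(1,\dots,1)$ in $H^{n+1}$. We say that an
immersion $F$ has \emph{distinct tangents} if its tangent lines at $x$ and $y$
differ for all $(x,y)\in D(F)$.

\begin{theorem}[Logarithmic perturbation]\label{T:log}
Let $n\geqslant2$, $\omega\in K_{n,c}$ and $\kappa>0$. For $h\in\Omega$, define
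$\omega^h\in K_{n,c}$ by
\[
\omega^h_\ell=\omega_\ell+\kappa\,\frac{dh_\ell}{h_\ell}
=\omega_\ell+\partial\bigl(\kappa\log|h_\ell|^2\bigr).
\]
For almost every $h\in\Omega$, the form $\omega^h_0$ has no zero on $bM$ and
$F=[\omega^h]$ is an almost embedding. If $n\geqslant3$, then moreover
$D(F)\subset P\times P$ and $F$ has distinct tangents.
\end{theorem}

An immersion $F$ is an \emph{embedding of $\overline X$} if $F(x)=F(y)$ exactly
when $\pi(x)=\pi(y)$. The tuple $c$ is an \emph{injective nodal family} if $P=N$
and, for $x,y\in N$, we have $[c(x)]=[c(y)]$ exactly when $\pi(x)=\pi(y)$.

\begin{theorem}[Approximation by almost embeddings]\label{T:forms}
For $n\geqslant2$, the $\omega$ such that $[\omega]$ is an almost embedding form
an open dense subset of $K_{n,c}$. If $n\geqslant3$ and $c$ is an injective nodal
family, so do the $\omega$ such that $[\omega]$ is an embedding of $\overline X$
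with distinct tangents.
\end{theorem}

For smooth $X$ the conditions on $c$ and on tangents are empty, and this is
\cite[theorem~4]{HM}. For nodal $X$ it is \cite[theorem~5]{HM}, with the
condition on tangents added. That condition strengthens the density statement,
and openness fails without it. To see this, glue two closed unit discs at their
centers and take
\[
\omega=(1,z,0,0)\frac{dz}{z}\ \text{ on the first},\qquad
\omega=-(1,z,z^2+sz,0)\frac{dz}{z}\ \text{ on the second}.
\]
For $s=0$ this gives an embedding of $\overline X$, whereas for $0<|s|<1$ the
two branches meet again at $z=-s$.

For compact surfaces we obtain \cite[theorem~6]{HM}, with real added charges
whose number is independent of $\varepsilon$ and of the data.

\begin{theorem}[Almost embedding by small charges]\label{T:compact}
Let $Z$ be a compact connected Riemann surface of genus $g$, $S\subset Z$ a
nonempty open set, $U$ a triple of potentials with charges in $S$, and
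$\varepsilon>0$. There is a triple $W$ of real potentials, arbitrarily small in
$C^\infty(Z\setminus S)^3$, with the following properties.
\begin{enumerate}
\item[(i)] Each $W_\ell$ has $2g+4$ charges, located in $S$ away from those of
$U$. The total $L^1$ norm of these charges is $\varepsilon$.
\item[(ii)] On $Z\setminus S$, the map $[\partial(U+W)]$ is a well defined
immersion, injective outside a finite set. If $Z\setminus S$ is a compact
bordered surface, it is an almost embedding.
\end{enumerate}
\end{theorem}

If no immersion is required, one dipole of any strength is enough, and the
conclusion holds on the whole of $Z$. This is the statement from which we
deduce theorem~B.

\begin{theorem}[One dipole]\label{T:dipole}
Let $U_0,U_1,U_2$ be potentials on a compact connected Riemann surface $Z$ such
that $\varphi=\partial U_1/\partial U_0$ is a nonconstant meromorphic function.
There is a finite set $B\subset Z$ with the following property. If $p\notin B$,
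$\varphi(q)\neq\varphi(p)$, $t\neq0$ and
\[
\psi=\partial(U_2+tG_{p,q})/\partial U_0 ,
\]
then $(\varphi,\psi):Z\to\CP_1\times\CP_1$ is the normalization of its image. In
particular, $[1:\varphi:\psi]$ is injective outside a finite subset of $Z$.
\end{theorem}

\section{Proofs for the open bordered case}

We begin with two elementary facts about immersions. The first takes the place
of \cite[theorem~3]{HM}.

\begin{lemma}\label{L:finite}
A holomorphic immersion $F:M\to\CP_n$ with $D(F)\subset\Mo\times\Mo$ is an
almost embedding.
\end{lemma}

\begin{proof}
Since $F$ is locally injective, $D(F)$ is compact. Let $(x,y)\in D(F)$. Small
discs around $x$ and $y$ are mapped onto smooth complex curves, which either
meet at $F(x)$ in an isolated point or coincide near it. So either $(x,y)$ is
isolated in $D(F)$, or $D(F)$ is near $(x,y)$ the graph of a local
biholomorphism. The set of non-isolated points of $D(F)$ therefore has a first
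projection which is both compact and open in $M$. This projection misses $bM$,
so it is empty. Hence $D(F)$ is finite.
\end{proof}

\begin{lemma}\label{L:open}
Both sets in theorem~\ref{T:forms} are open in $K_{n,c}$.
\end{lemma}

\begin{proof}
Suppose that $\omega^j\to\omega$ and that $F=[\omega]$ is an immersion. For
large $j$, the maps $F_j=[\omega^j]$ are well defined immersions, and $F_j\to F$
in $C^1$. By the mean value inequality, each point of $M$ has a neighborhood on
which all $F_j$ with $j$ large are injective. So every limit point of a sequence
$(x_j,y_j)\in D(F_j)$ lies off the diagonal, and hence in $D(F)$. If $F$ is an
almost embedding, it follows that $D(F_j)\subset\Mo\times\Mo$ for large $j$, and
lemma~\ref{L:finite} applies.

Now let $c$ be an injective nodal family and $F$ an embedding of $\overline X$
with distinct tangents. As $F_j=F$ on $N$, we have $D(F)\subset D(F_j)$. Suppose
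that $(x_j,y_j)\in D(F_j)$ tends to $(x,y)\in D(F)$ along a subsequence. In
coordinates centered at $x$, $y$ and $F(x)$, the equation $F_j(x_j)=F_j(y_j)$
reads
\[
x_j\bigl(F'(x)+o(1)\bigr)=y_j\bigl(F'(y)+o(1)\bigr).
\]
The vectors $F'(x)$ and $F'(y)$ are independent, so $(x_j,y_j)=(x,y)$ for large
$j$. Thus $D(F_j)=D(F)$ eventually, and the tangents remain distinct by
continuity.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:log}]
Let $T$ be a real manifold and $\Phi:T\times\Omega\to\C^r$ a smooth submersion.
If $\dim T<2r$, then $\Phi^{-1}(0)$ is a manifold of smaller dimension than
$\Omega$, so its projection to $\Omega$ has measure zero. In other words,
$\Phi(\cdot,h)$ has no zero for almost every $h$.

We apply this to the maps below. Here $f$ denotes the local lifts~\eqref{E:lift}
of $\omega^h$, a prime denotes $d/dz$, and $\lambda,\mu$ range over $\C$.
\[
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}r}
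 &\Phi&\text{points}&\dim T\\[2pt]\hline
\rule{0pt}{14pt}
1& f_0(x)& x\in bM&1\\
2& f(x)& x\notin P&\leqslant2\\
3& f'(x)-\lambda f(x)& x\in M&\leqslant4\\
4& f(x)-\lambda f(y)& x\in bM,\ y\neq x&\leqslant5\\
5& f(x)-\lambda f(y)& x\notin P,\ y\neq x&\leqslant6\\
6& f'(x)-\lambda f(x)-\mu f'(y)& x,y\in P,\ y\neq x&4
\end{array}
\]
Each row stands for finitely many maps: each of the points $x,y$ is confined to
one chart and to one of the three manifolds $\Mo\setminus P$, $bM$, $P$. We have
$r=1$ in row~1 and $r=n+1$ in the others. So $\dim T<2r$ in all cases, except
possibly in row~5 when $n=2$.

We check that these maps are submersions. By the Riemann-Roch theorem
\cite[\S\S16--17]{Fo}, a divisor of degree $d\geqslant2g-1$ on a compact
connected surface of genus $g$ has a space of sections of dimension $d+1-g$.
Since $(2g+3)-4=2g-1$, vanishing on an effective divisor of degree
$e\leqslant4$ in $M$ imposes $e$ independent conditions on $H$. We can therefore
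choose $k\in H$ as follows. In row~3 with $x\notin P$, let $k$ vanish to order
exactly two at $x$. In all other cases, let $k$ vanish to order exactly one at
$x$ and, if $y$ occurs, to order at least two at $y$.

Fix $\ell$ and replace $h_\ell$ by $h_\ell+sk$, with $s\in\C$ small. Only the
$\ell$-th component of $f$ changes, and its derivative with respect to $s$ at
$s=0$ is
\[
v=\kappa\rho\,(k/h_\ell)' .
\]
Where $k$ vanishes to order $j\geqslant1$, the function $v$ vanishes to order
$j-1$ if the point is not in $P$, and to order $j$ if it is. Hence
\begin{itemize}
\item $v(x)\neq0$ in rows 1, 2, 4 and 5, and $v(y)=0$ in rows 4 and 5;
\item $v(x)=0$ and $v'(x)\neq0$ in rows 3 and 6, and $v'(y)=0$ in row 6.
\end{itemize}
So $\partial\Phi/\partial s$ at $s=0$ is a nonzero multiple of the $\ell$-th
basis vector (with $\ell=0$ in row~1), and $\Phi$ is a submersion.

Thus, for almost every $h$, none of the maps with $\dim T<2r$ has a zero. By
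row~1, $\omega^h_0$ has no zero on $bM$. By row~2, and because $f=c\neq0$ on
$P$, the map $F$ is well defined. By row~3 it is an immersion. By row~4 and
lemma~\ref{L:finite} it is an almost embedding. If $n\geqslant3$, row~5 gives
$D(F)\subset P\times P$, and row~6 then shows that the tangents are distinct.
\end{proof}

\begin{proof}[Proof of theorems~\ref{T:data} and~\ref{T:forms}]
The tuples $h$ given by theorem~\ref{T:log} come arbitrarily close to $\one$,
and $\log|h_\ell|^2\to0$ in $C^\infty(M)$ as $h\to\one$. In particular
$\omega^h\to\omega$. If $c$ is an injective nodal family, the inclusion
$D(F)\subset P\times P$ means that $F$ embeds $\overline X$, since $F=[c]$ on
$P$. With lemma~\ref{L:open}, this proves theorem~\ref{T:forms}.

For theorem~\ref{T:data}, take $\omega=\partial U$. The function
$\kappa\log|h_\ell|^2$ is real and harmonic on $M$. So
$U_\ell+\kappa\log|h_\ell|^2$ is the harmonic extension with residues $c_\ell$
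of its own boundary values, which tend to $u_\ell$. This proves density. By
boundary regularity for the Dirichlet problem, $u\mapsto\partial U$ is
continuous from $C^\infty(bX)^3$ to $K_{2,c}$. Openness then follows from
lemma~\ref{L:open} and the compactness of $bX$.
\end{proof}

\begin{proof}[Proof of theorem~A]
By theorem~\ref{T:forms} with $N=\varnothing$, it suffices to show that every
holomorphic map $F:M\to\CP_n$ is canonical. As in~\cite{HM}, we use the
Weierstrass theorem: every divisor on a noncompact connected Riemann surface is
the divisor of a meromorphic function \cite[theorem~26.5]{Fo}.

The hyperplanes meeting $F(bM)$ depend on $2n-1$ real parameters, so some
hyperplane misses $F(bM)$. After a linear change of coordinates, which preserves
canonical maps, we have $F=[1:F_1:\dots:F_n]$, where the $F_\ell$ are
meromorphic with finitely many poles, all in $\Mo$. Let $E$ be the least
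effective divisor bounding the poles of all the $F_\ell$. Remove the chosen
points $p$ from $Z$. On each component of the remaining surface, multiply a
nonzero meromorphic form by a suitable meromorphic function to get a form
$\alpha$ with divisor $E$. Then $\alpha,F_1\alpha,\dots,F_n\alpha$ are
holomorphic on $M$, have no common zero, and define $F$.
\end{proof}

\section{Proofs for the compact case}

\begin{proof}[Proof of theorem~\ref{T:compact}]
If necessary, replace $S$ by a finite union of small discs in $S$, with disjoint
closures, containing the charges of $U$. Then $M=Z\setminus S$ is a compact
bordered surface. Choose $p\in S$ away from the charges of $U$, and apply
theorem~\ref{T:log} with
\[
N=\varnothing,\qquad\omega=\partial U|_M,\qquad
\kappa=\frac{\varepsilon}{6(2g+3)} .
\]
For almost every $h\in\Omega$, the functions $W_\ell=\kappa\log|h_\ell|^2$
satisfy~(ii). They are potentials with charges
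$\kappa\operatorname{div}h_\ell$, all in $S$.

For almost every $h$, each $h_\ell$ also has a pole of order exactly $2g+3$, by
Riemann-Roch, and only simple zeros, since $h_\ell+a$ has a multiple zero for
only finitely many constants $a$. Then $W_\ell$ has $2g+4$ charges, of $L^1$
norm $2\kappa(2g+3)=\varepsilon/3$. Finally, take $h$ close to $\one$. Then no
$h_\ell$ vanishes at a charge of $U$, and $W$ is as small as we wish in
$C^\infty(M)^3$.
\end{proof}

The last two proofs are independent of section~3. The first adapts the classical
construction of a primitive element for the field of meromorphic functions on
$Z$; see \cite[\S IV.11]{FK}.

\begin{proof}[Proof of theorem~\ref{T:dipole}]
Let $B_0$ be the finite set consisting of the poles of the $\partial U_\ell$,
the zeros of $\partial U_0$ and the ramification points of $\varphi$. Put
$B=\varphi^{-1}(\varphi(B_0))$. The fiber of $\varphi$ through $p$ contains
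neither $q$ nor a point of $B_0$. So $\psi$ has a pole at $p$ and at no other
point of this fiber. Hence $(\varphi,\psi)$ takes the value
$(\varphi(p),\infty)$ only at $p$.

The image of $(\varphi,\psi)$ is an irreducible algebraic curve $C$, and the map
lifts to a nonconstant holomorphic map $\sigma$ from $Z$ to the normalization of
$C$. The fiber of $\sigma$ through $p$ is $\{p\}$. Moreover $\sigma$ is
unramified at $p$, because $\varphi$ is unramified there and factors through
$\sigma$. So $\sigma$ has degree one and is an isomorphism.
\end{proof}

\begin{proof}[Proof of theorem~B]
If $U_0$ and $U_1$ are nonzero dipoles with four distinct poles, then
$\partial U_1/\partial U_0$ has a zero and a pole, so it is nonconstant. In
general we obtain the same property by adding to $U_0$ and $U_1$ small dipoles
at four new points of $S$. Choose $p,q\in S$ as in theorem~\ref{T:dipole}, and
put $V=(U_0,U_1,U_2+tG_{p,q})$ with $t\neq0$ small. The smallness requirements
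are then met.

By the identity theorem, a polynomial relation between $\varphi$ and $\psi$
holds on $Z$ if and only if it holds on $S$. So $V|_S$ determines the curve $C$,
as the Zariski closure of $(\varphi,\psi)(S)$. By theorem~\ref{T:dipole}, $Z$ is
the normalization of $C$, and the inclusion $S\subset Z$ is the unique
holomorphic lift of $(\varphi,\psi)|_S$. This reconstructs the pair $(Z,S)$ up
to biholomorphism, and with it $Z\setminus S$.
\end{proof}

\begin{remark}
By lemma~\ref{L:open}, the last perturbation can be made after that of
theorem~\ref{T:compact} without losing property~(ii). So the triple $V$ of
theorem~B can be chosen to satisfy~(ii) as well.
\end{remark}

\end{document}
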